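\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lie}{\mathcal{L}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title{Nonconstant First Integrals from Fewer Pseudosymmetries\\
in Nambu-Poisson Mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A solenoidal vector field on an $n$-manifold with $n-1$ pseudosymmetries has
a first integral, which may be constant. We show that on a closed manifold,
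under topological assumptions satisfied by every manifold with finite
fundamental group, $n-2$ independent pseudosymmetries already give a
nonconstant first integral. In dimension three the pseudosymmetry may be
parallel to the field on an arbitrary proper subset. In particular, a nowhere
zero solenoidal field on $S^3$ with one nontrivial pseudosymmetry has a
nonconstant first integral. If finitely many nondegenerate zeros are allowed,
this fails on every closed orientable $3$-manifold.
\end{abstract}

\section{Introduction}

The flows of Nambu-Poisson (NP) mechanics \cite{Na,Ta} preserve a
multivector field. When this field has top degree and no zeros, they are the
flows of solenoidal vector fields, such as magnetic fields and the velocity
fields of incompressible fluids. A solenoidal field $X$ is NP Hamiltonian near
each of its regular points, but it need not have any nonconstant global first
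integral.

Cr\^a\c sm\u areanu \cite{Cr}, extending a result of Jones \cite{Jo}, produced
first integrals from pseudosymmetries. In particular, if $X$ preserves the
volume form $\Omega$ of an $n$-manifold and $[X,S_i]=f_iX$, then
$\Omega(X,S_1,\dots,S_{n-1})$ is a first integral. With fewer pseudosymmetries
there are two further methods. The function $\dv S_i-f_i$ is a first integral
\cite{GG,Ho,LP,CR}. Also, for $n=3$ and a volume-preserving symmetry $S$, the
form $i_Si_X\Omega$ is closed and its primitives are first integrals
\cite{MW,HM,PDP}. Kozlov \cite{Ko} extended the second method to $n-2$
symmetries which generate a nilpotent Lie algebra.

These methods leave a gap. The explicit integrals can be constant, as Llibre
and Peralta-Salas point out in \cite{LP}. When $\dv S-f$ is a \emph{nonzero}
constant, the form $i_Si_X\Omega$ is not closed either, and no first integral
is obtained. We show that this last case is obstructed by the topology of the
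phase space. As a result, the number $n-1$ in \cite{Cr} drops to $n-2$, the
integral obtained is nonconstant, and nothing is assumed about the divergences
or the mutual brackets of the pseudosymmetries. The price is compactness and a
topological hypothesis, and examples show that such a hypothesis is necessary.

Section 2 recalls the known constructions. Section 3 treats $n-2$ pointwise
independent pseudosymmetries in any dimension (Theorem \ref{thm:n}). Section 4
contains the main result, Theorem \ref{thm:3}: for $n=3$ it is enough that $X$
has no zeros and that $S$ is independent of $X$ at one point. Section 5 applies
this to adjoint symmetries. Appendix 1 shows that zeros cannot be allowed, and
Appendix 2 proves a lemma on foliations used in Section 3.

\section{First integrals generated by pseudosymmetries}

Manifolds are connected. Manifolds, tensors and first integrals are of class
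$C^\infty$. Let $M$ have dimension $n\ge3$ and let $\Omega$ be a volume form
on it. This is the same as a NP tensor $\Lambda$ of order $n$ without zeros,
with bracket given by
\[
dF_1\wedge\dots\wedge dF_n=\{F_1,\dots,F_n\}\,\Omega .
\]
A vector field $X$ preserves $\Lambda$ exactly when it is \emph{solenoidal},
that is, when
\[
\omega=i_X\Omega
\]
is closed. We fix such an $X$. It is Hamiltonian if
$\omega=dF_1\wedge\dots\wedge dF_{n-1}$. In that case the $F_i$ are first
integrals, so the existence problem concerns fields which are only locally of
this form.

\begin{definition}
(i) A vector field $S$ is a \emph{pseudosymmetry} of $X$ if $[X,S]=fX$ for a
function $f$. It is a \emph{symmetry} if $f=0$. We put $h_S=\dv S-f$.\\
(ii) A $1$-form $\eta$ is an \emph{adjoint symmetry} of $X$ if $\Lie_X\eta=0$.
\end{definition}

Our pseudosymmetries are the $X$-pseudosymmetries of \cite{Cr}, also called
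normalizers. They form a Lie algebra in which $C^\infty(M)X$ is an ideal. We
shall use the following known facts.

\begin{proposition}\label{prop:known}
Let $S,S_1,S_2,\dots$ be pseudosymmetries of $X$.
\begin{itemize}
\item[(i)] $\omega(S_1,\dots,S_{n-1})$ is a first integral.
\item[(ii)] $\Lie_S\omega=h_S\,\omega$, and $h_S$ is a first integral.
\item[(iii)] If $X,S_1,\dots,S_k$ are pointwise independent and
$S=aX+\sum a_iS_i$, then the $a_i$ are first integrals.
\item[(iv)] Let $M$ be closed with $b_1(M)\le1$. If there is a closed $1$-form
$\alpha\not\equiv0$ with $\alpha(X)=0$, then $X$ has a nonconstant first
integral.
\end{itemize}
\end{proposition}

\begin{proof}
(i) follows from $\Lie_X\omega=0$ and $i_X\omega=0$. For (ii), we have
$\Lie_S\omega=i_{[S,X]}\Omega+(\dv S)\omega=h_S\omega$. Applying $d$ gives
$0=dh_S\wedge\omega=X(h_S)\Omega$. For (iii), $[X,S]\equiv\sum X(a_i)S_i$
modulo $X$. In (iv) the periods of $\alpha$ lie in $\tau\Z$ for some $\tau>0$.
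So $\exp(2\pi i\tau^{-1}\!\int\alpha)$ is a well-defined nonconstant first
integral, and we take its real or imaginary part.
\end{proof}

\begin{example}[The horocycle flow]\label{ex:horo}
Let $\Gamma\subset PSL_2(\R)$ be the $(2,3,7)$ triangle group. The quotient
$N=\Gamma\backslash PSL_2(\R)$ is a homology $3$-sphere. Let $H,X_0,V$ generate
right multiplication by
\[
a_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad
x_t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
v_t=\begin{pmatrix}1&0\\t&1\end{pmatrix}.
\]
These fields preserve the Haar volume $\Omega_0$, and $[X_0,H]=-X_0$. Thus $H$
is a pseudosymmetry of $X_0$, independent of it everywhere, with $h_H=1$. The
flow of $X_0$ is minimal and ergodic \cite{He}, so all its first integrals are
constant. Hence the hypothesis $H^1(M;\R)=0$, which suffices for
volume-preserving symmetries \cite{MW,HM}, does not suffice for
pseudosymmetries.
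\end{example}

\section{The case of $n-2$ independent pseudosymmetries}

\begin{theorem}\label{thm:n}
Let $M$ be closed, and let $S_1,\dots,S_{n-2}$ be pseudosymmetries of the
solenoidal field $X$ such that $X,S_1,\dots,S_{n-2}$ are independent at every
point. If $b_1(M)\le1$ and $\pi_1(M)$ does not have exponential growth, then
$X$ has a nonconstant first integral. In particular this holds if $\pi_1(M)$
is finite.
\end{theorem}

\begin{proof}
Suppose that all first integrals are constant. The form
\[
\alpha=\omega(S_1,\dots,S_{n-2},\,\cdot\,)
\]
has no zeros, and its kernel is spanned by $X$ and the $S_i$.

\emph{Step 1: the $S_i$ span a Lie algebra modulo $X$.} By Proposition
\ref{prop:known}(i), each $\alpha([S_i,S_j])$ is constant. Suppose that one of
these constants is nonzero, and put $S_{n-1}=[S_i,S_j]$. Then
$S_1,\dots,S_{n-1}$ is a transverse parallelism of the orbit foliation of $X$.
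By Molino's theorem \cite[Theorem 4.2]{Mo}, the orbit closures are the fibres
of a smooth fibration. Its base is a point, since first integrals are constant,
so the orbits are dense. By Proposition \ref{prop:known}(iii) the parallelism
has constant structure functions, so $X$ defines a Lie flow. But a Lie flow
with dense orbits on a closed manifold has an abelian transverse Lie algebra
(Caron and Carri\`ere, see \cite{Ca}). This contradicts $[S_i,S_j]=S_{n-1}$.

Therefore $\alpha([S_i,S_j])=0$ for all $i,j$. Using Proposition
\ref{prop:known}(iii) again, we get
\begin{equation}\label{eq:alg}
[S_i,S_j]\equiv\sum_l c_{ij}^lS_l\pmod X
\end{equation}
with constant $c_{ij}^l$. So $\ker\alpha$ is tangent to a cooriented foliation
$\mathcal E$ of codimension one. Moreover
\[
\Lie_X\alpha=0,\qquad \Lie_{S_i}\alpha=\chi_i\alpha,\qquad
\chi_i=h_{S_i}+\sum_jc_{ij}^j\in\R .
\]
If all $\chi_i$ vanish, then $i_Zd\alpha=0$ for every $Z\in\ker\alpha$. Then
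$d\alpha=0$, contrary to Proposition \ref{prop:known}(iv). So a constant linear
combination $S$ of the $S_i$ satisfies $\Lie_S\alpha=\alpha$.

\emph{Step 2: growth.} By Lemma \ref{lem:van}, $\mathcal E$ has no vanishing
cycle. By Novikov's theorem \cite[Section 6]{No}, which on this point holds in
every dimension, $\mathcal E$ has no null-homotopic closed transversal. Hence
in the universal cover $\widetilde M$ a transverse arc meets each leaf at most
once.

We finish with the argument of Plante and Thurston \cite{PT}. Cover $M$ by
finitely many foliation boxes, each relatively compact in a larger one. There
is a constant $C$ such that the part of any transverse arc of $\widetilde M$
lying in one lifted box has $|\alpha|$-length at most $C$. Fix a compact
transverse arc $J\subset\widetilde M$ of $|\alpha|$-length $\ell>0$. Its image
under the time-$t$ map of $S$ is transverse and has $|\alpha|$-length $e^t\ell$.
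It lies in a ball of radius $C'(1+t)$ about a fixed point. This ball therefore
meets at least $e^t\ell/C$ lifted boxes. So $\pi_1(M)$ has exponential growth,
a contradiction.
\end{proof}

\begin{remark}
(i) The hypothesis on $\pi_1(M)$ cannot be dropped, by Example \ref{ex:horo}.\\
(ii) The bound $b_1(M)\le1$ cannot be raised. A minimal nilflow on the
Heisenberg $3$-manifold, which has $b_1=2$ and polynomial growth, has the
central vector field as a symmetry.\\
(iii) The closed form of \cite{MW,HM,Ko} corresponds to the case in which all
$\chi_i$ vanish. Locally free volume-preserving actions of nonunimodular groups
with orbits of codimension one were studied by Ghys \cite{Gh}. Here no group
action is given, because the relations \eqref{eq:alg} hold only modulo $X$.
\end{remark}

\section{The case $n=3$}

In dimension three we can remove the assumption of pointwise independence.
Recall that an \emph{$L$-space} is a rational homology $3$-sphere $M$ whose
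Heegaard Floer homology $\widehat{HF}(M)$ has rank $|H_1(M;\Z)|$. Every closed
orientable $3$-manifold with finite fundamental group is elliptic, by
Perelman's theorem, and hence is an $L$-space \cite[Proposition 2.3]{OS2}.

\begin{theorem}\label{thm:3}
Let $X$ be a nowhere zero solenoidal vector field on a closed $3$-manifold $M$.
Let $S$ be a pseudosymmetry which is not everywhere parallel to $X$. Assume
that $M$ is an $L$-space or that $\pi_2(M)\ne0$. Then one of the following
holds:
\begin{itemize}
\item[(a)] $h_S$ is a nonconstant first integral;
\item[(b)] $\alpha=i_Si_X\Omega$ is closed, $\alpha\not\equiv0$ and
$\alpha(X)=0$.
\end{itemize}
If $b_1(M)\le1$, in particular if $M$ is an $L$-space, then $X$ has a
nonconstant first integral.
\end{theorem}

By Proposition \ref{prop:known}(ii), $d\alpha=h_S\,\omega$. So we must exclude
the case in which $h_S$ is a nonzero constant, which we may normalize to $1$.
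Recall that a \emph{Liouville domain} is a compact manifold with a symplectic
form $d\lambda$ such that $\lambda$ restricts to a positive contact form on the
oriented boundary.

\begin{proposition}\label{prop:liou}
Let $X$ be a nowhere zero solenoidal field on a closed $3$-manifold $M$,
oriented by $\Omega$, and let $S$ be a pseudosymmetry with $h_S\equiv1$. Put
$\alpha=i_Si_X\Omega$. Then there is a $1$-form $\beta$ with
\begin{equation}\label{eq:beta}
\beta\wedge d\alpha>0,\qquad \beta\wedge d\alpha+\alpha\wedge d\beta>0 .
\end{equation}
For small $\varepsilon>0$, the form $\lambda=\alpha+r\beta$ makes
$[-\varepsilon,\varepsilon]\times M$ a Liouville domain, where $r$ is the
coordinate on the interval.
\end{proposition}

We first fix the notation for the proof. Choose a $1$-form $\beta_0$ with
$\beta_0(X)=1$ and replace $S$ by $S-\beta_0(S)X$. This changes neither
$\alpha$ nor $h_S$. Now $\beta_0(S)=0$, and
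\[
K=\{\alpha=0\}=\{S=0\}.
\]
Write $[X,S]=fX$, so that $\dv S=1+f$. We have $d\alpha=\omega$,
$\Lie_X\alpha=0$ and $\Lie_S\alpha=\alpha$. The set $K$ is invariant under the
flow of $X$, and $S$ vanishes on it. Hence $f=0$ on $K$. Let $\varphi_t$ be the
flow of $-S$, and put
\[
R_t=\exp\Bigl(-\int_0^tf\circ\varphi_s\,ds\Bigr).
\]
Then
\begin{equation}\label{eq:flow}
D\varphi_t\,X=R_t\,X\circ\varphi_t,\qquad
\varphi_t^*\alpha=e^{-t}\alpha,\qquad
\varphi_t^*\Omega=e^{-t}R_t\,\Omega .
\end{equation}

The proof of the proposition rests on the following lemma.

\begin{lemma}\label{lem:meas}
No probability measure $\mu$ on $M$ satisfies both
\begin{align}
&\int X(a)\,d\mu=0&&\text{for all }a\in C_c^\infty(M\setminus K),
\label{eq:m1}\\
&\int\bigl((1-f)b-S(b)\bigr)\,d\mu\le0&&\text{for all }b\in C^\infty(M),\ b\ge0.
\label{eq:m2}
\end{align}
\end{lemma}

\begin{proof}
Suppose that $\mu$ exists.

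\emph{Step 1: an invariant measure.} For smooth $b\ge0$, the functions
$b_t=e^tR_t\,b\circ\varphi_t$ are nonnegative and satisfy
$\partial_tb_t=(1-f)b_t-S(b_t)$. By \eqref{eq:m2},
\begin{equation}\label{eq:super}
e^t\int R_t\,b\circ\varphi_t\,d\mu\le\int b\,d\mu\qquad(t\ge0).
\end{equation}
This is an inequality between two Radon measures, so it holds for all Borel
$b\ge0$. It shows that $\varphi_t(\supp\mu)\subset\supp\mu$ for $t\ge0$. Taking
$b=1$ and using Jensen's inequality, we get $\int\log R_t\,d\mu\le-t$. So every
weak limit $m$, as $t\to\infty$, of $t^{-1}\int_0^t(\varphi_s)_*\mu\,ds$ is a
$\varphi$-invariant probability measure with
\[
\supp m\subset\supp\mu,\qquad\int f\,dm\ge1 .
\]

\emph{Step 2: a neighbourhood which returns.} Apply the theorems of Birkhoff,
Poincar\'e and Oseledets to $(\varphi_1,m)$. We can choose a recurrent, regular
point $y\in\supp m$ with
\[
\kappa=-\lim_{k\to\infty}k^{-1}\log R_k(y)>0,
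\]
at which the stable manifold theorem \cite[Section 6]{Ru} also applies. Since
$R_k=1$ on $K$, we have $y\notin K$.

By \eqref{eq:flow}, the vector $X(y)$ has Lyapunov exponent $-\kappa$, and the
three exponents at $y$ have sum $-1-\kappa$. The nonzero vector $S(y)$ has
exponent $0$, because $D\varphi_kS=S\circ\varphi_k$ and $y$ is recurrent. So
the exponents are $0$, $-\kappa$ and $-1$. Consequently there is a
$2$-dimensional disc $W$ through $y$, transverse to $S(y)$, such that the
diameter of $\varphi_k(W)$ tends to $0$. For every $\delta>0$, the set
$U_\delta=\bigcup_{|s|<\delta}\varphi_s(W)$ is a neighbourhood of $y$.

Near $y$ there are coordinates $(w,s,u)$ with
\[
X=\partial_w,\qquad\alpha=e^s\,du .
\]
Indeed, in a flow box of $X$ the form $\alpha$ is the pull-back of a nowhere
zero $1$-form on the plane. It can thus be written as $e^sdu$, and
$d\alpha\ne0$ shows that $s$ and $u$ are independent. Fix a box $B=I\times D$
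around $y$ in these coordinates, with $I$ an interval and $D$ a rectangle in
the variables $z=(s,u)$.

Choose integers $k_j\to\infty$ with $\varphi_{k_j}(y)\to y$. If $\delta$ is
small, then $\varphi_{k_j}(U_\delta)\subset B$ for all large $j$. Fix a smaller
box $B'=I'\times D'\subset B\cap U_\delta$ around $y$.

\emph{Step 3: the contradiction.} By \eqref{eq:m1}, $\mu|_B=dw\otimes\nu$ for a
finite measure $\nu$ on $D$. We have $\nu(D')>0$, because $y\in\supp\mu$.

Let $t=k_j$ with $j$ large. By \eqref{eq:flow}, the map $\varphi_t\colon B'\to B$
has the form
\[
\varphi_t(w,z)=(p(w,z),g(z)),\qquad\partial_wp=R_t,\qquad
g^*(e^sdu)=e^{-t}e^sdu .
\]
As $D'$ is a rectangle, the last equation forces
$g(s,u)=(s-t-\log q'(u),\,q(u))$ for a function $q$ with $q'>0$. In particular,
$g$ is injective. The image of $I'\times\{z\}$ is a segment of length
$\ell(z)=\int_{I'}R_t(w,z)\,dw$. Define $b$ to be $1/\ell(z)$ on this segment,
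for each $z\in D'$, and to be $0$ outside $\varphi_t(B')$. Then
\[
\int R_t\,b\circ\varphi_t\,d\mu=\nu(D'),\qquad
\int b\,d\mu=\nu(g(D'))\le\nu(D).
\]
So \eqref{eq:super} gives $e^{k_j}\nu(D')\le\nu(D)$ for all large $j$, which is
impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:liou}]
For a $1$-form $\beta$, put $a=\beta(S)$ and $b=\beta(X)$. Then
$\beta\wedge d\alpha=b\,\Omega$ and $\alpha\wedge d\beta=d\beta(X,S)\,\Omega$.
Hence
\[
\beta\wedge d\alpha+\alpha\wedge d\beta=(P\beta)\,\Omega,\qquad
P\beta=(1-f)b-S(b)+X(a).
\]
Suppose that \eqref{eq:beta} has no solution. Then the image of the linear map
$\beta\mapsto(P\beta,\beta(X))$ misses the open cone of pairs of positive
functions in $C^0(M)^2$. By the Hahn-Banach theorem there are nonnegative
measures $\mu,\mu'$, not both zero, such that
\[
\int P\beta\,d\mu+\int\beta(X)\,d\mu'=0\qquad\text{for all }\beta .
\]
The choice $\beta=\beta_0$ shows that $\mu\ne0$, so we may assume that $\mu$ is
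a probability measure. The choice $\beta=b\beta_0$ gives \eqref{eq:m2}. For
$a\in C_c^\infty(M\setminus K)$ there is a $\beta$ with $\beta(X)=0$ and
$\beta(S)=a$, and this gives \eqref{eq:m1}. This contradicts Lemma
\ref{lem:meas}, so \eqref{eq:beta} has a solution.

For $\lambda=\alpha+r\beta$ we have
\[
d\lambda\wedge d\lambda=2\,dr\wedge\beta\wedge(d\alpha+r\,d\beta),
\]
which is a positive multiple of $dr\wedge\Omega$ for small $|r|$. Since
$\alpha\wedge d\alpha=\alpha(X)\Omega=0$, on $\{r\}\times M$ we have
\[
\lambda\wedge d\lambda=r\,(P\beta)\,\Omega+r^2\beta\wedge d\beta .
\]
For small $|r|\neq0$ this has the sign of $r$. So $\lambda$ is a positive
contact form on both components of the oriented boundary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
If (a) and (b) both fail, then $h_S$ is a nonzero constant. By Proposition
\ref{prop:liou}, $Q=[-\varepsilon,\varepsilon]\times M$ is a Liouville domain.

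Ozsv\'ath and Szab\'o proved that an $L$-space has no symplectic semi-filling
with disconnected boundary \cite[Theorem 1.4]{OS1}. For the standard contact
$S^3$ this is due to McDuff \cite{Mc}. So $M$ is not an $L$-space.

Suppose that $\pi_2(M)\ne0$. By the sphere theorem, $\partial Q$ contains an
embedded sphere $\Sigma$ which is not null-homotopic in $Q$. Join the two
boundary components by a Weinstein $1$-handle away from $\Sigma$. We obtain a
Liouville domain $Q'\simeq M\vee S^1$ with connected boundary, in which $\Sigma$
is still not null-homotopic. The contact structure on $\partial Q'$ is fillable,
hence tight. So $\Sigma$ is isotopic to the belt sphere of a contact surgery of
index one \cite[Section 4.12]{Ge}. By Eliashberg's theorem \cite{El} (see also
\cite[Section 1.1]{GNW}), an exact filling of the result of such a surgery is
obtained by attaching the corresponding $1$-handle, and so the belt sphere is
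null-homotopic in it. This is a contradiction.

The last assertion follows from Proposition \ref{prop:known}(iv).
\end{proof}

\begin{remark}
(i) If $S$ is a symmetry, then $h_S=\dv S$ has mean zero, so it cannot be a
nonzero constant. Likewise, if $h_S$ is a nonzero constant, then $\omega$ is
exact and $X$ has zero helicity. Theorem \ref{thm:3} needs no condition on $f$
or on the helicity.\\
(ii) Liouville structures on $[-1,1]\times M$ were built from Anosov flows by
Mitsumatsu \cite{Mi}. Hozoori \cite{Hz} treats nonsingular partially hyperbolic
flows, and Massoni \cite{Ma} relates such structures to foliations. Dimitroglou
Rizell \cite[Section 2]{DR} studies the forms $\alpha+r\beta$ near a
hypersurface tangent to a Liouville flow. There the second inequality in
\eqref{eq:beta} appears as a hypothesis, the repelling condition. Proposition
\ref{prop:liou} shows that in dimension three it can always be achieved by a
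suitable choice of $\beta$, whatever the zero set of $\alpha$. The use of the
Hahn-Banach theorem follows Sullivan \cite{Su}.\\
(iii) We do not classify the flows with $h_S\equiv1$ on the remaining
$3$-manifolds.
\end{remark}

\noindent{\bf Example \ref{ex:horo} revisited.}
The pair $(X_0,H)$ satisfies the hypotheses of Proposition \ref{prop:liou}. The
manifold $N$ is aspherical and is not an $L$-space, as Theorem \ref{thm:3}
requires.

\section{From one adjoint symmetry to a first integral}

For $n=3$, Proposition 5.2 of \cite{Cr} uses an adjoint symmetry together with
two adjoint pseudosymmetries. On an $L$-space the adjoint symmetry alone is
enough, with one exception.

\begin{proposition}
Let $X$ be a nowhere zero solenoidal field on an $L$-space. If $X$ has an
adjoint symmetry $\eta\not\equiv0$ which is not a contact form, then $X$ has a
nonconstant first integral.
\end{proposition}

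\begin{proof}
Suppose that all first integrals are constant. Then $k=\eta(X)$ is constant, so
$i_Xd\eta=0$ and $d\eta=g\omega$ for a function $g$. Applying $d$ gives
$X(g)=0$, so $g$ is constant too. Since $\eta\wedge d\eta=kg\,\Omega$ and $\eta$
is not contact, $kg=0$.

If $k\ne0$, then $\eta$ is closed and has no zeros, which is impossible when
$b_1=0$. If $k=0$, then $\eta=i_S\omega$ for a vector field $S$ which is not
everywhere parallel to $X$. From $0=\Lie_X\eta=i_{[X,S]}\omega$ we see that $S$
is a pseudosymmetry. This contradicts Theorem \ref{thm:3}.
\end{proof}

The exception is necessary, because Katok \cite{Ka} constructed ergodic Reeb
flows on $S^3$. The same flows show that Theorem \ref{thm:3} fails without the
pseudosymmetry.

\section*{Appendix 1: Vector fields with zeros and no first integral}
\setcounter{proposition}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{A1}

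Once zeros are allowed, no assumption on the topology of $M$ can reduce the
number of pseudosymmetries from two to one. The construction below is in the
spirit of Fried's surgery on periodic orbits of Anosov flows \cite{Fr}.

\begin{theorem}\label{thm:zeros}
Every closed $3$-manifold $M$ with a volume form $\Omega$ carries an ergodic
solenoidal field $X$ such that:
\begin{itemize}
\item[(i)] $X$ has finitely many zeros, and they are nondegenerate;
\item[(ii)] $X$ has a pseudosymmetry $S$ with $h_S\equiv1$, which is
independent of $X$ outside a link.
\end{itemize}
In particular, every continuous first integral of $X$ is constant.
\end{theorem}

\begin{proof}
\emph{Step 1: the model.} We use the notation of Example \ref{ex:horo}. By
Dehornoy \cite{De}, the geodesic flow $H$ has a periodic orbit $o$ such that the
flow on $N\setminus o$ is orbit equivalent to the suspension of
$\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ on the punctured
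torus. Thus $N\setminus o$ is the complement of the figure-eight knot.

Let $\Gamma g_0\in o$, and let $T$ be the period of $o$. The points
$\Gamma g_0a_sv_ux_w$ give coordinates $s\in\R/T\Z$, $u$, $w$ near $o$. With a
suitable normalization of $\Omega_0$,
\[
X_0=\partial_w,\qquad H=\partial_s+u\partial_u-w\partial_w,\qquad
\Omega_0=dw\wedge ds\wedge du .
\]
Let $\zeta$ be a cut-off function supported in this chart and equal to $1$ near
$o$. Put
\[
S_0=H+2\zeta wX_0,\qquad\omega_0=i_{X_0}\Omega_0,\qquad
\alpha_0=i_{S_0}\omega_0 .
\]
Then $\Lie_{S_0}\omega_0=d\alpha_0=\omega_0$ on $N$. Write
$(u,w)=\rho(\cos z,\sin z)$. Near $o$ we have
\[
S_0=\partial_s+\rho\partial_\rho,\qquad\alpha_0=du-u\,ds .
\]

On the torus $\{\rho=\mathrm{const}\}$, the circles $\{z=\mathrm{const}\}$ are
parallel to the trace of the stable leaf $\{u=0\}$. So they represent the
degeneracy slope of the fibred knot, which is an invariant of its complement.
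This slope is the meridian. Indeed, the figure-eight knot is amphichiral, so an
invariant slope is the meridian or the longitude, and the degeneracy slope is
transverse to the fibres.

\emph{Step 2: filling.} By \cite{HLM}, $M$ is a finite branched cover of $S^3$
along the figure-eight knot. Hence, up to diffeomorphism, $M$ is obtained from a
connected finite cover $\widehat N$ of $N\setminus o$ by filling each end along
the lifts of the circles $\{z=\mathrm{const}\}$. On each end choose angles
$\theta,\eta\in\R/2\pi\Z$, linear in $(s,z)$, such that
\[
z=q\eta,\qquad ds=c\,d\theta+c'\,d\eta,\qquad
q\in\Z\setminus\{0\},\quad c\ne0 .
\]
Put $\rho=r^2$ and add the circle $r=0$, with $(re^{i\theta},\eta)$ as smooth
coordinates. The added circles form a link $L\subset M$.

Now $u=r^2\cos q\eta$, and $r^2d\theta$ is smooth. So the lift of $\alpha_0$
extends to a smooth form $\alpha$ on $M$. The lift of $S_0$ equals
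$c^{-1}\partial_\theta+\frac12r\partial_r$ near $L$, so it extends to a smooth
field $S$. Define $X$ by $i_X\Omega=d\alpha$. Then $X$ is solenoidal and
$\Lie_Sd\alpha=d\alpha$. This means that $[X,S]=(\dv S-1)X$, so $S$ is a
pseudosymmetry with $h_S=1$.

On $\widehat N=M\setminus L$, the field $X$ is a nowhere zero multiple of the
lift of $X_0$, and $S$ is independent of it. Near $L$, up to a nowhere zero
factor,
\begin{equation}\label{eq:Xloc}
X=2\cos q\eta\,(c'\partial_\theta-c\,\partial_\eta)
 -cq\sin q\eta\;r\partial_r .
\end{equation}
So $L$ is invariant, and the zeros of $X$ are the points of $L$ where
$\cos q\eta=0$. They are nondegenerate.

\emph{Step 3: ergodicity.} It suffices to prove that the lift of $X_0$ to
$\widehat N$ is ergodic for the lifted Haar measure. The lift of $H$ is
complete. The lifts of $X_0$ and $V$ generate measure-preserving flows outside
null sets, namely the orbits whose projections meet $o$.

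Since $X_0$ is ergodic on $N$, an invariant set of positive measure in
$\widehat N$ has measure at least that of $N$. So there are finitely many
ergodic components. The flow of $H$ permutes them, and by continuity it
preserves each one. Let $F$ be the indicator function of a component. We use
Mautner's argument. The relation $a_tv_ua_{-t}=v_{e^{-t}u}$ holds for the lifted
flows, and it gives
\[
\|F\circ v_u-F\|_{L^2}=\|F\circ v_{e^{-t}u}-F\|_{L^2}\longrightarrow0
\qquad(t\to\infty).
\]
Thus $X_0F=HF=VF=0$ in the sense of distributions. As $\widehat N$ is
connected, $F$ is constant.
\end{proof}

\begin{remark}
The weak independence assumption of Theorem \ref{thm:3} cannot be carried over
to Theorem \ref{thm:n}, already for $n=4$. Take $X$ and $S$ on $S^3$ as above,
and a function $g$ on $S^3\setminus L$ equal to $\log r$ near $L$. By
\eqref{eq:Xloc}, $X(g)$ extends smoothly to $S^3$ and is nonzero at the zeros of
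$X$. The function $S(g)$ also extends smoothly. On $S^3\times S^1$, with angle
$\phi$, put
\[
\widehat X=X+X(g)\partial_\phi,\qquad\widehat S=S+S(g)\partial_\phi .
\]
Then $\widehat X$ is solenoidal and has no zeros. The fields $\widehat S$ and
$\partial_\phi$ are pseudosymmetries of $\widehat X$, and the three fields are
independent outside $L\times S^1$.

If $\sum_jF_je^{ij\phi}$ is a first integral of $\widehat X$, then
$X(F_j)=-ijX(g)F_j$. So $|F_j|^2$ is a first integral of $X$, hence constant.
For $j\ne0$, evaluating at a zero of $X$ gives $F_j=0$. Finally, $F_0$ is
constant. So $\widehat X$ has no nonconstant first integral, although
$\pi_1(S^3\times S^1)=\Z$.
\end{remark}

\section*{Appendix 2: The absence of vanishing cycles}
\setcounter{proposition}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{A2}

The following lemma adapts the classical argument for locally free actions of
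Lie groups. It says that the foliation $\mathcal E$ of Section 3 has no
vanishing cycle.

\begin{lemma}\label{lem:van}
Let $M$ be closed. Let $X,S_1,\dots,S_k$ be pointwise independent vector fields
satisfying $[X,S_i]\equiv0$ modulo $X$ and \eqref{eq:alg} with constant
coefficients. Let $\mathcal E$ be the foliation which they span. Let $\gamma_s$,
$0\le s\le1$, be a smooth family of loops, each contained in a leaf $E_s$. If
$\gamma_s$ is null-homotopic in $E_s$ for all $s>0$, then $\gamma_0$ is
null-homotopic in $E_0$.
\end{lemma}

\begin{proof}
Let $G$ be the simply connected Lie group whose Lie algebra has a basis $e_i$
with structure constants $c_{ij}^l$. Define a $1$-form $\vartheta$ along the
leaves by $\vartheta(X)=0$ and $\vartheta(S_i)=e_i$. It satisfies the
Maurer-Cartan equation. So on the universal cover $\widetilde E$ of a leaf it is
the pull-back of the left Maurer-Cartan form by a submersion
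$\Delta\colon\widetilde E\to G$.

A path in $G$ with left logarithmic derivative $\sum\xi^i(r)e_i$ is lifted by
the time-dependent field $\sum\xi^i(r)S_i$. This field is complete because $M$
is compact. Hence $\Delta$ is a fibre bundle. Since $\pi_1(G)=\pi_2(G)=0$, its
fibres are connected and simply connected. They are therefore nonperiodic orbits
of the lift of $X$.

Integrate $\vartheta$ along $\gamma_s$ to get a path $\sigma_s$ in $G$ starting
at the identity. It depends smoothly on $s$. It is closed for $s>0$, and hence
also for $s=0$. As $G$ is simply connected, there is a smooth homotopy from the
map $\sigma\colon[0,1]\times S^1\to G$ to a constant map. Lift this homotopy by
the fields $\sum\xi^iS_i$, starting from the loops $\gamma_s$. We obtain a
smooth family of loops $\gamma'_s\subset E_s$ which are freely homotopic to
$\gamma_s$ in $E_s$ and tangent to $X$.

Write $\dot\gamma_s'=y_sX$ and $\tau(s)=\int_{S^1}y_s$. The endpoints of a lift
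of $\gamma'_s$ to $\widetilde E_s$ differ by the flow of $X$ for time $\tau(s)$.
Since the orbits in $\widetilde E_s$ are nonperiodic, $\gamma_s$ is
null-homotopic in $E_s$ if and only if $\tau(s)=0$. The function $\tau$ is
continuous and vanishes for $s>0$. Hence $\tau(0)=0$.
\end{proof}

\end{document}
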